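\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\newcommand{\cproblem}[2]{\mbox{}\\ INSTANCE: #1\\ QUESTION: #2}
\newcommand{\Q}{\mathbb Q}
\newcommand{\lex}{\leq_{\mathrm{lex}}}
\newcommand{\reach}{\rightsquigarrow}
\newcommand{\Ud}{U^{\mathrm d}}
\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\UNSAT}{UNSAT}

\title{The Parallel Complexity of Temporal and Phylogeny Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A temporal constraint satisfaction problem asks whether variables can be mapped to the rationals subject to constraints that are first-order definable from the order. Bodirsky and K\'ara showed that each such problem is in P or NP-complete. We determine which of them have fast parallel algorithms: every temporal problem is in AC$^2$ or P-hard, and the border has a simple syntactic description. More precisely, every temporal problem is in AC$^0$, is complete for L, NL, P, or NP, or is logspace equivalent to the complement of one reachability problem in digraphs with locked arcs. For that problem we give an AC$^2$ algorithm, and we prove that it cannot be solved by linear Datalog. We also obtain an unconditional description of the temporal problems in linear Datalog. Finally, we show that rooted triple consistency is P-complete, and that every phylogeny problem is in AC$^0$ or complete for L, P, or NP.
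\end{abstract}

\section{Introduction}

Temporal constraint satisfaction problems (temporal CSPs) arise in artificial intelligence and in scheduling, and they are among the basic examples of constraint satisfaction over an infinite domain. The input is a set of events together with conditions on their relative order, and the task is to decide whether all conditions can be met at once. If every condition has the form $x<y$, this is the problem of testing a digraph for acyclicity, which is NL-complete. With conditions of the form $y<x \vee z<x$ we obtain AND/OR precedence constraints~\cite{MSS}.

The polynomial-time cases are well understood. Nebel and B\"urckert~\cite{NB} identified the tractable class of \emph{Ord-Horn} constraints, and Bodirsky and K\'ara~\cite{BK} proved that every temporal CSP is in P or NP-complete. Bodirsky and Rydval~\cite{BR} determined which temporal CSPs can be expressed in Datalog and in several fixed-point logics. They showed in particular that, trivial cases aside, Datalog solves exactly the Ord-Horn problems.

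These results do not say which temporal CSPs can be solved in small space or in polylogarithmic parallel time, since Datalog already expresses P-complete problems. For Boolean CSPs this question was answered by Allender et al.~\cite{ABISV}. For general finite domains it is the subject of the conjectures of Larose and Tesson~\cite{LT}, and of Dalmau's question whether every CSP in NL can be solved by \emph{linear} Datalog~\cite{Dalmau}. Over infinite domains, Dorochko and Wrona~\cite{DW} recently proved a dichotomy between first-order definability and L-hardness for a large class of templates, and proposed identifying the problems in L and NL as a next step. To our knowledge, no classification inside P was known for temporal CSPs.

In this paper we give such a classification (Theorem~\ref{thm:main}). Every temporal CSP is in AC$^2 \subseteq{}$NC or P-hard. Besides the expected classes AC$^0$, L, NL, P, and NP, one further case appears. It is represented by the relation
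\[ x \leq y \;\wedge\; (x=y \rightarrow z \leq y) \]
together with $\neq$. With this relation one forced equality can cause another, over arbitrarily many steps. Nevertheless, logarithmically many rounds of reachability computations find all forced equalities (Section~\ref{sect:alg}). If the mirror image of the relation is allowed as well, the problem becomes P-complete.

All problems in the additional case are logspace equivalent, and none of them can be solved by linear Datalog (Section~\ref{sect:datalog}). We do not know whether they lie in NL. So either temporal CSPs realize a degree strictly above NL and within NC, or the analogue of Dalmau's question has a negative answer for them.

We also treat the phylogeny CSPs, where the variables denote leaves of a rooted tree. Bodirsky, Jonsson, and Pham~\cite{BJP} proved that these are in P or NP-complete. We show that the rooted triple consistency problem, which is solved by the classical algorithm of Aho, Sagiv, Szymanski, and Ullman~\cite{ASSU}, is P-complete, and we derive a classification of all phylogeny CSPs inside P.

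Our proof uses the theorem of Bodirsky and Rydval to deal with the languages that are not Ord-Horn. The main work is in Section~\ref{sect:class}, where we show that an Ord-Horn language either simulates derivations with Horn clauses or can be rewritten into the form that our algorithm handles.

\section{Temporal Problems}\label{sect:temporal}

A \emph{temporal language} is a structure $\Gamma$ with domain $\Q$ and finitely many relations, each first-order definable in $(\Q;<)$. Membership of a tuple in such a relation depends only on the order of its entries. An instance of $\CSP(\Gamma)$ is a conjunction of constraints $R(x_1,\dots,x_k)$ with $R$ from $\Gamma$, and the question is whether it is satisfiable. We write $\UNSAT(\Gamma)$ for the complementary problem.

A relation is \emph{pp-definable} in $\Gamma$ if it can be defined from the relations of $\Gamma$ and equality by conjunction and existential quantification. A structure is \emph{pp-constructed} by $\Gamma$ if it is homomorphically equivalent to a structure whose domain is a finite power of the domain of $\Gamma$ and whose relations are pp-definable in $\Gamma$~\cite{BOP}. The \emph{dual} of a temporal relation or language is its image under $x \mapsto -x$. A language and its dual have the same CSP.

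We call $\Gamma$ \emph{trivial} if each of its non-empty relations contains a constant tuple. In this case $\CSP(\Gamma)$ is in AC$^0$, since an instance is satisfiable unless it uses an empty relation.

\begin{lem}\label{lem:N}
If $\Gamma$ is non-trivial, then one of the relations $<$ and $\neq$ has a pp-definition in $\Gamma$ that does not use equality. We denote this relation by $N$.
\end{lem}
\begin{proof}
Take a satisfiable constraint without a constant solution, and identify variables as long as it stays satisfiable. At least two variables remain, and no two of them are equal in any solution. The projection to two of them is $<$, $>$, or $\neq$.
\end{proof}

\begin{defi}
A \emph{clause} is a formula $(x_1=y_1 \wedge \dots \wedge x_k=y_k) \rightarrow h$ with $k \geq 0$. It is \emph{strict} if its head $h$ has the form $u<v$. We allow $u$ and $v$ to be the same variable, so that the head is false; then the clause is \emph{negative}. A \emph{cap} of length $k \geq 1$ is a formula
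\[ \bigwedge_{i=1}^{k} \big( (x_1=y \wedge \dots \wedge x_{i-1}=y) \rightarrow x_i \leq y \big). \]
It says that $(x_1,\dots,x_k)$ is lexicographically at most $(y,\dots,y)$, and we denote it by $(x_1,\dots,x_k) \lex y$. A relation is
\begin{itemize}
\item \emph{negative} if it is defined by a conjunction of equalities and negative clauses;
\item \emph{flat} if it is defined by a conjunction of inequalities $x \leq y$ and strict clauses;
\item \emph{capped} if it is defined by a conjunction of caps and strict clauses;
\item \emph{Ord-Horn} if it is defined by a conjunction of negative clauses and clauses with a head $u \leq v$.
\end{itemize}
A language has one of these properties if all its relations do.
\end{defi}

Each of the four classes is contained in the next. Negative relations are familiar from the study of equality languages~\cite{BCP}, and caps are special cases of the guarded Ord-Horn formulas of Chen and Wrona~\cite{CW}.

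\begin{exa}
The cap of length one is $x \leq y$. The cap of length two and its dual are
\begin{align*}
U(y,x,z) \; &:\Leftrightarrow\; x \leq y \wedge (x=y \rightarrow z \leq y),\\
\Ud(y,x,z) \; &:\Leftrightarrow\; x \geq y \wedge (x=y \rightarrow z \geq y).
\end{align*}
Note that $U(y,x,x)$ is equivalent to $x \leq y$. Hence $<$ is pp-definable from $U$ and $N$.
\end{exa}

The Ord-Horn relations are exactly the temporal relations preserved by the two operations known as $\mathrm{ll}$ and dual $\mathrm{ll}$ (see~\cite[Chapter 12]{Book} and~\cite{BR}). In particular, they are closed under pp-definitions. With this description, Theorem~1.2 of~\cite{BR} gives the second part of the following.

\begin{thm}[\cite{BK,BR}]\label{thm:known}
Let $\Gamma$ be a temporal language. Then $\CSP(\Gamma)$ is in P or NP-complete. If $\Gamma$ is neither trivial nor Ord-Horn, then it pp-constructs the Boolean one-in-three structure or $(\Q;R_{\min})$, where $R_{\min}(x,y,z)$ is the relation $y<x \vee z<x$.
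\end{thm}

\paragraph{Reachability with Locks.}
A \emph{lock} on a set $V$ is a triple $(y,x,z) \in V^3$, and $y$ is its \emph{tail}. A set of locks determines a digraph as follows. Initially there is an arc $y \to x$ for every lock $(y,x,z)$. Whenever there is a path from $x$ to $y$, possibly of length zero, this lock can be \emph{opened}, which adds the arc $y \to z$. We open locks as long as possible; the resulting digraph does not depend on the order. We write $a \reach b$ if it contains a path from $a$ to $b$. An ordinary arc $y \to z$ can be represented by the lock $(y,y,z)$.

\begin{prob}[Locked-Reachability]
\cproblem{A set of locks on a finite set $V$, and $a,b \in V$.}{Does $a \reach b$ hold?}
\end{prob}

Let $\Phi$ be a conjunction of strict clauses and of constraints $U(y,x,z)$, and view the latter as locks. A strict clause \emph{fires} if $x \reach y$ and $y \reach x$ for every equality $x=y$ in its premise. If its head is $u<v$, we then call $v \to u$ a \emph{strict arc}.

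\begin{lem}\label{lem:sat}
The formula $\Phi$ is unsatisfiable if and only if, after adding the strict arcs to the digraph of its locks, some strict arc lies on a directed cycle.
\end{lem}
\begin{proof}
By induction on the number of opened locks, every solution satisfies $a \geq b$ whenever $a \reach b$. Indeed, a path from $x$ to $y$ forces $x=y$ in the constraint $U(y,x,z)$, and hence $y \geq z$. So solutions strictly decrease along strict arcs, and a cycle through a strict arc excludes all solutions.

Suppose that there is no such cycle. Then the strict arcs do not change the strongly connected components, and none of them lies inside a component. Assign distinct values to the components, decreasing along arcs. A strict clause whose premise is true fires, so its head is true. For a constraint $U(y,x,z)$, either $x$ and $y$ lie in different components and $x<y$, or $x=y$, the lock is open, and $z \leq y$.
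\end{proof}

\paragraph{Reductions.}
The instances of all our problems are sets of tuples over $n$ elements, and we encode them by one bit per possible tuple. We call a many-one reduction \emph{simple} if it is computable in logarithmic space, and also by monotone circuits of fan-in two and depth $(\log n)^{O(1)}$. Simple reductions are closed under composition.

If $\Gamma$ pp-constructs $\Delta$, then the usual reduction from $\UNSAT(\Delta)$ to $\UNSAT(\Gamma)$ can be made simple. Reserve private copies of the quantified variables for every possible constraint, and replace each constraint that is present by its definition. To remove equalities, copy every constraint to all tuples that are entrywise connected to it by paths of equalities. Undirected connectivity is in L~\cite{Reingold} and has monotone depth $O(\log^2 n)$.

Our lower bounds start from the following problem.

\begin{prob}[GEN]
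\cproblem{A set of \emph{rules} $(p,q,r) \in \{1,\dots,n\}^3$.}{Does $n$ belong to the least set that contains $1$, and that contains $r$ whenever it contains $p$ and $q$ for a rule $(p,q,r)$?}
\end{prob}

GEN is P-complete~\cite{Cook}, and Raz and McKenzie~\cite{RM} proved that its monotone circuits need depth $n^{\Omega(1)}$. We call a structure $\Gamma$ \emph{hard} if GEN has a simple reduction to $\UNSAT(\Gamma)$. In this case $\CSP(\Gamma)$ is P-hard, and $\UNSAT(\Gamma)$ needs monotone depth $n^{\Omega(1)}$. Every structure that pp-constructs a hard structure is hard.

\section{Linear Datalog}\label{sect:datalog}

A Datalog program is \emph{linear} if the body of each rule contains at most one occurrence of a derived predicate. It \emph{solves} $\CSP(\Gamma)$ if it derives its goal exactly on the unsatisfiable instances. Evaluating a linear program is a reachability problem in a digraph of polynomial size whose arcs depend monotonically on the instance. Hence, if such a program solves $\CSP(\Gamma)$, then $\UNSAT(\Gamma)$ is in NL and has monotone depth $O(\log^2 n)$. In particular, $\Gamma$ is not hard.

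\begin{prop}\label{prop:flat}
If $\Gamma$ is flat, then linear Datalog solves $\CSP(\Gamma)$.
\end{prop}
\begin{proof}
We apply Lemma~\ref{lem:sat}. All locks have the form $(y,x,x)$, so $\reach$ is ordinary reachability. The program follows a closed walk, remembering its first vertex and whether a strict arc has been used. Before it uses the arc of a strict clause, it checks the equalities in the premise one after the other by following paths in both directions. During these checks it keeps the variables of the clause as parameters. Each rule needs only one derived predicate in its body.
\end{proof}

We now show that this argument cannot be extended to $U$. The \emph{graph} of an instance joins two variables if they occur in a common constraint. If a linear program solves a CSP, then there is a $w$ such that every unsatisfiable instance receives a homomorphism from an unsatisfiable instance whose graph has pathwidth at most $w$~\cite{Dalmau}. This holds for finite and infinite templates alike: the smaller instance is obtained by unfolding a derivation of the goal, with fresh variables in each step.

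We also use a standard fact about pathwidth (cf.~\cite{EST}). Suppose that a graph has three disjoint connected subgraphs of pathwidth at least $j$, and that any two of them are joined by a path that avoids the third. Then the graph has pathwidth at least $j+1$. Indeed, each subgraph has $j+1$ vertices in some bag of a given path decomposition. The middle one of these three bags also meets the connected set formed by the other two subgraphs and their path.

\begin{prop}\label{prop:notlinear}
If $\Gamma$ is non-trivial and $U$ is pp-definable in $\Gamma$, then no linear Datalog program solves $\CSP(\Gamma)$.
\end{prop}
\begin{proof}
Neither $U$ nor $<$ forces two of its arguments to be equal, so both have pp-definitions in $\Gamma$ without equality. A linear program for $\CSP(\Gamma)$ then yields one for $\CSP(\Q;U,<)$, in which each quantified variable is represented by the tuple of the constraint it belongs to (cf.~\cite{LT}). So it suffices to treat $(\Q;U,<)$.

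We define gadgets $K^j$. Each has an \emph{entry} vertex and one \emph{exit} lock, whose tail is the entry and whose third vertex, the \emph{target}, lies outside the gadget. The gadget $K^0$ is a single vertex $y$ with exit $(y,y,\cdot)$. The gadget $K^{j+1}$ consists of a new entry $y$ and three copies $K_1,K_2,K_3$ of $K^j$ with entries $y_1,y_2,y_3$. The exits of these copies have the targets $y_2,y_3,y$, respectively, and the exit of $K^{j+1}$ is $(y,y_1,\cdot)$. By induction, all exits can be opened. Let $\Phi_k$ consist of $K^k$, with entry $a$ and a new target $b$, and of the constraint $a<b$. Then $\Phi_k$ is unsatisfiable.

Let $h$ be a homomorphism from an unsatisfiable instance $\Psi$ to $\Phi_k$, and open the locks of $\Psi$ one at a time. For a copy $K$ of $K^j$ in the construction of $\Phi_k$, a \emph{piece over $K$} is a connected component of the graph of $\Psi$ restricted to $h^{-1}(K)$. An \emph{exit} of a piece is a lock of $\Psi$ with tail in the piece that is mapped to the exit of $K$. An arc can leave a piece only if it comes from an opened exit. We claim that a piece $Z$ over a copy of $K^j$ has pathwidth at least $j$ if one of its exits is opened.

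This is clear for $j=0$. For $j>0$, consider the first exit $(y',x',z')$ of $Z$ that is opened. Before that moment no arc leaves $Z$, so the arc $y' \to x'$ lies on a directed cycle inside $Z$. Contract each piece over $K_1$, $K_2$, or $K_3$ to a vertex. The cycle becomes a closed walk, which contains a simple directed cycle through $y'$. The image of this cycle under $h$ runs through $y,K_1,K_2,K_3$ in this cyclic order. So $y'$ is followed on it by pieces $Z_1,Z_2,Z_3$ over $K_1,K_2,K_3$. Each $Z_i$ is left by an arc, and thus has pathwidth at least $j-1$ by induction. The cycle joins any two of them while avoiding the third. This proves the claim.

By Lemma~\ref{lem:sat}, a preimage of $b$ lies on a directed cycle. The arc that enters it comes from an opened exit of a piece over $K^k$. Hence $\Psi$ has pathwidth at least $k$. Since $k$ was arbitrary, no linear program exists.
\end{proof}

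\section{The Algorithm}\label{sect:alg}

In this section we show that the CSP of a capped language is in AC$^2$. Opening all available locks in parallel is not enough, because this may take linearly many rounds. Instead, we search from every vertex $o$, and during this search we treat a lock $(y,x,z)$ as open if $x$ is already known to reach $o$. Should the search arrive at $y$, then $x$ reaches $y$ through $o$, which justifies the assumption.

\begin{figure}[ht]
\begin{center}
\fbox{\begin{tabular}{l}
Unlock \\
Input: A set of locks on a set $V$ with $n$ elements. \\
Output: The relation $\reach$. \\[1ex]
Let $\rho$ be the reflexive transitive closure of the initial arcs \\
Repeat $2\lfloor \log_2 n \rfloor+1$ times \\
\hspace{.5cm} For all $o \in V$ in parallel \\
\hspace{1cm} Let $E_o := \rho \cup \{(y,z) : (y,x,z) \text{ is a lock and } (x,o) \in \rho\}$ \\
\hspace{1cm} Let $W_o$ be the set of vertices reachable from $o$ in $(V,E_o)$ \\
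\hspace{.5cm} Replace $\rho$ by the transitive closure of $\{(o,w) : o \in V,\ w \in W_o\}$ \\
Return $\rho$
\end{tabular}}
\end{center}
\caption{The algorithm for Locked-Reachability.}\label{fig:alg}
\end{figure}

\begin{thm}\label{thm:alg}
The algorithm in Figure~\ref{fig:alg} computes $\reach$. Hence Locked-Reachability is in AC$^2$ and has monotone circuits of fan-in two and depth $O(\log^3 n)$.
\end{thm}
\begin{proof}
The relation $\rho$ only grows, and it stays contained in $\reach$. To see the latter, follow a path from $o$ in $(V,E_o)$. If it uses a lock $(y,x,z)$, then inductively $x \reach o \reach y$, so the lock can be opened.

For the converse, open the locks one at a time, and let $G_0 \subseteq G_1 \subseteq \dots \subseteq G_m$ be the resulting digraphs. A \emph{block} is a strongly connected component of some $G_i$. Let $B$ be a block that first appears in $G_i$ with $i>0$. The \emph{children} of $B$ are the components of $G_{i-1}$ contained in $B$, and the \emph{arcs of $B$} are the arcs of $G_i$ inside $B$. When a lock $(y,x,z)$ is opened, $x$ and $y$ lie in the same component. Therefore:
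\begin{itemize}
\item[$(*)$] every arc of $B$ is initial or comes from a lock $(y,x,z)$ with $x$ and $y$ in the same child of $B$.
\end{itemize}
We rank the blocks by their Strahler number. The components of $G_0$ have rank $0$. The rank of any other block is the maximal rank of its children, increased by one if this maximum is attained at least twice. A block of rank $r$ has at least $2^r$ elements. Call a block $B$ \emph{known} if $B \times B \subseteq \rho$. We show that after $2r$ rounds all blocks of rank at most $r$ are known. This holds for $r=0$.

Let $r \geq 1$, and suppose that all blocks of rank less than $r$ are known. After one more round, $\rho$ contains $(y,z)$ for every lock $(y,x,z)$ with $x$ and $y$ in such a block, as the choice $o=y$ shows. Let $B$ have rank $r$. By repeatedly passing to the unique child of rank $r$, we obtain blocks $B=B_0 \supset B_1 \supset \dots \supset B_l$ of rank $r$, where all children of $B_l$ have smaller rank. By $(*)$, all arcs of $B_l$ are now in $\rho$, so $B_l$ is known. Fix $o \in B_l$.

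For $j<l$, every vertex of $B_j$ has a path to $B_{j+1}$ along arcs of $B_j$. Until this path first meets $B_{j+1}$, the tails of its arcs lie in children of rank less than $r$. By $(*)$, these arcs are in $\rho$. It follows that $(x,o) \in \rho$ for all $x \in B$. Again by $(*)$, in the next round $E_o$ contains all arcs of $B$. So $B \subseteq W_o$, and $B$ is known at the end of that round.

Thus all blocks are known after $2\lfloor \log_2 n\rfloor$ rounds, and the last round adds the arcs of all opened locks. Each round consists of two layers of transitive closures. By repeated squaring, these have uniform monotone circuits of polynomial size, unbounded fan-in, and depth $O(\log n)$. The stated bounds follow.
\end{proof}

\begin{prop}\label{prop:capped}
If $\Gamma$ is capped, then $\UNSAT(\Gamma)$ has a simple reduction to Locked-Reachability. If $\Gamma$ is non-trivial and $U$ is pp-definable in $\Gamma$, then there is a simple reduction in the opposite direction.
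\end{prop}
\begin{proof}
For the second statement, write the locks as $U$-constraints, add $a<b$, and apply Lemma~\ref{lem:sat}.

For the first, note that for $k \geq 2$ the cap $(x_1,\dots,x_k) \lex y$ is equivalent to
\[ \exists w \, \big( y \leq w \wedge U(y,x_1,w) \wedge (x_2,\dots,x_k) \lex w \big). \]
So we may assume that the instance $\Phi$ is as in Lemma~\ref{lem:sat}, with a set $V$ of $n$ variables.

We build an acyclic digraph with a source $s$, a sink $t$, and vertices $(w,i,a)$ for $w,a \in V$ and $0 \leq i \leq n$. It has the arcs $s \to (w,0,w)$, and the arcs $(w,i,w) \to t$ for $i \geq 1$. For every strict clause with head $u<v$, and for all $w,a$ and $i<n$, we add a new path from $(w,i,a)$ to $(w,i+1,u)$. Its arcs are labeled by the pair $(a,v)$, and by the pairs $(x,y)$ and $(y,x)$ for each equality $x=y$ in the premise. By Lemma~\ref{lem:sat}, $\Phi$ is unsatisfiable if and only if there is a path from $s$ to $t$ all of whose labels belong to $\reach$.

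Now replace each arc $p \to q$ with a label $(c,d)$ by a fresh copy of the locks of $\Phi$, an arc from $p$ to the copy of $c$, and an arc from the copy of $d$ to $q$. No directed cycle can leave a copy and return to it. Hence the locks in each copy open exactly as they do in $\Phi$, and $s \reach t$ if and only if $\Phi$ is unsatisfiable.
\end{proof}

\begin{cor}\label{cor:capped}
If $\Gamma$ is capped, then $\CSP(\Gamma)$ is in AC$^2$, and $\Gamma$ is not hard.
\end{cor}

\section{Complexity Classification}\label{sect:class}

Our goal in this section is the following theorem. Completeness for L refers to AC$^0$ reductions, and completeness for NL and P to logspace reductions.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a non-trivial temporal language.
\begin{enumerate}
\item If $\Gamma$ is negative, then $\CSP(\Gamma)$ is L-complete if some non-empty relation of $\Gamma$ forces two of its arguments to be equal, and in AC$^0$ otherwise.
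\item If $\Gamma$ is flat but not negative, then $\CSP(\Gamma)$ is NL-complete.
\item If $\Gamma$ or its dual is capped, but $\Gamma$ is not flat, then $\UNSAT(\Gamma)$ is logspace equivalent to Locked-Reachability. In particular, $\CSP(\Gamma)$ is NL-hard and in AC$^2$.
\item Otherwise, $\Gamma$ is hard, and $\CSP(\Gamma)$ is P-complete or NP-complete.
\end{enumerate}
Linear Datalog solves $\CSP(\Gamma)$ exactly in the first two cases.
\end{thm}

We first collect sufficient conditions for hardness. We then study what a single equality can imply in an Ord-Horn language that is not hard, and finally extend this to arbitrary sets of equalities.

\paragraph{Hard Relations.}
In reductions from GEN we always add the rules $(p,p,p)$, which does not change the answer. Let $D_0=\{1\}$, and let $D_{i+1}$ be the set of all $r$ such that there is a rule $(p,q,r)$ with $p,q \in D_i$. Then $D_n$ is closed under the rules, and the question is whether $n \in D_n$. Put $d(p,i)=0$ if $p \in D_i$, and $d(p,i)=1$ otherwise. The following is the usual simulation of Horn clauses by AND/OR constraints.

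\begin{lem}\label{lem:min}
The structure $(\Q;R_{\min})$ is hard. This holds even if the first variable of each constraint is required to differ from the other two.
\end{lem}
\begin{proof}
Use the constraints $R_{\min}(v_{r,i+1},v_{p,i},v_{q,i})$ for all rules $(p,q,r)$ and $0 \leq i<n$, together with $R_{\min}(v_{1,0},v_{n,n},v_{n,n})$. By induction, $p \in D_i$ forces $v_{p,i} \geq v_{1,0}$. So there is no solution if $n \in D_n$. Otherwise, $v_{p,i} = i+(n+1)(1-d(p,i))$ is a solution.
\end{proof}

A \emph{gate} is a relation $H(o,p,q,r)$ that implies $p=q=o \rightarrow r=o$ and contains $(0,p,q,r)$ for all $(p,q,r) \in \{0,1\}^3$ other than $(0,0,1)$.

\begin{lem}\label{lem:hard}
A non-trivial temporal language is hard if it pp-defines one of the following.
\begin{enumerate}
\item[(a)] A gate.
\item[(b)] Both $U$ and $\Ud$.
\item[(c)] A relation $S(x,y,z)$ that implies $x=y \rightarrow y=z$ and contains all constant and all injective triples.
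\item[(d)] The relation $U$, and a relation $M(o,a,b,u)$ that implies $o=a=b \rightarrow u \leq o$ and contains $(0,0,0,0)$, $(0,1,0,2)$, and $(0,0,1,2)$.
\item[(e)] A relation $T(x,y,u,v)$ that implies $x=y \rightarrow u=v$ and contains $(0,0,1,1)$ and $(0,1,2,3)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Use $H(v_1,v_p,v_q,v_r)$ for every rule $(p,q,r)$, and $N(v_1,v_n)$. If $n \in D_n$, then $v_n=v_1$ is forced and there is no solution. Otherwise, $v_p=d(p,n)$ is a solution.

(b) The formula $\exists l\,(\Ud(o,p,l) \wedge U(q,l,r) \wedge o \leq r)$ defines a gate. If $p=q=o$, it forces $l=o$ and then $r=o$. For the required tuples choose $l=-p$.

(c) The formula $\exists a,b\,(S(x,y,a) \wedge S(x,y,b) \wedge S(a,b,z))$ defines the relation $J(x,y,z)$ given by $x=y \rightarrow y=z$; if $x \neq y$, choose two new values for $a$ and $b$. Then $\exists m\,(J(p,o,m) \wedge J(m,q,r))$ defines a gate. For the required tuples choose $m=2p$.

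(d) The formula
\[ \exists a,b,u\, \big( U(p,o,a) \wedge U(q,o,b) \wedge o \leq a \wedge o \leq b \wedge M(o,a,b,u) \wedge o \leq r \wedge r \leq u \big) \]
defines a gate. If $p=q=o$, it forces $a=b=o$, then $u \leq o$, and then $r=o$. For the required tuples, let $(a,b,u)$ be $(1,0,2)$ if $p=1$, be $(0,1,2)$ if $p=0$ and $q=1$, and be $(0,0,0)$ otherwise.

(e) Define $T'(x,y,u,v)$ by
\[ \exists z_0,z_1,z_2\, \big( T(x,y,z_0,z_1) \wedge T(x,y,z_0,z_2) \wedge T(z_1,z_2,u,v) \big). \]
Then $T'$ implies $x=y \rightarrow u=v$, and it contains every tuple with $x \leq y<u \leq v$ that satisfies this implication. To see this, place the $z_i$ strictly between $y$ and $u$. Make them all equal if $x=y$. Otherwise choose $z_0<z_1 \leq z_2$, with $z_1=z_2$ exactly if $u=v$.

We use variables $a_{p,i}$ and $b_{p,i}$. For every rule $(p,q,r)$ and $0 \leq i<n$ we take new variables $w_0,w_1,w_2$ and the constraints
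\[ T'(a_{p,i},b_{p,i},w_0,w_1), \qquad T'(a_{q,i},b_{q,i},w_1,w_2), \qquad T'(w_0,w_2,a_{r,i+1},b_{r,i+1}). \]
We add $a_{1,0}=b_{1,0}$ and $N(a_{n,n},b_{n,n})$. By induction, $p \in D_i$ forces $a_{p,i}=b_{p,i}$, so there is no solution if $n \in D_n$. Otherwise, a solution is given by $a_{p,i}=5i$, $b_{p,i}=5i+d(p,i)$, $w_0=5i+2$, $w_1=w_0+d(p,i)$, and $w_2=w_1+d(q,i)$.
\end{proof}

The Boolean one-in-three structure pp-defines all Boolean relations~\cite{Schaefer}, so the reduction in (a) shows that it is hard, too.

\paragraph{Consequences of One Equality.}
For a formula $\phi$ with free variables $a$ and $b$, write $a \leq_\phi b$ if $\phi$ implies $a \leq b$. An assignment $s$ \emph{respects} $\phi$ if $s(a) \leq s(b)$ whenever $a \leq_\phi b$. It need not be a solution, but for Ord-Horn formulas there are solutions close to it.

\begin{lem}\label{lem:generic}
Let $\phi$ define a non-empty Ord-Horn relation, and let $s$ respect $\phi$. Then $\phi$ has a solution $t$ such that $s(a)<s(b)$ implies $t(a)<t(b)$, and such that $t(a)=t(b)$ only if $\phi$ implies $a=b$.
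\end{lem}
\begin{proof}
From a linear extension of $\leq_\phi$ we obtain an assignment $g$ that respects $\phi$ and identifies only those variables that $\phi$ forces to be equal. Let $t=s+\delta g$ for a small $\delta>0$. Then $t$ respects $\phi$ and has the two stated properties. Suppose that $t$ satisfies the premise of a clause in an Ord-Horn definition of $\phi$. Then $\phi$ implies this premise, and hence the head. As $\phi$ is satisfiable, the head is an inequality $u \leq v$ with $u \leq_\phi v$. So $t$ satisfies it.
\end{proof}

\begin{lem}\label{lem:one}
Let $\Gamma$ be a non-trivial Ord-Horn language that is not hard. Let $\phi$ be a pp-formula over $\Gamma$, and let $x,y,u,v$ be free variables of $\phi$, not necessarily distinct. Suppose that
\begin{itemize}
\item $\phi \wedge x=y$ implies $u \leq v$,
\item $\phi \wedge x=y \wedge u=v$ is satisfiable, and
\item some $s$ with $s(x)=s(y)$ and $s(v)<s(u)$ respects $\phi$.
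\end{itemize}
Then $\phi \wedge x=y \wedge u=v$ implies $x=u$. Moreover, $U$ is pp-definable in $\Gamma$ if $s(u)>s(x)$, and $\Ud$ is pp-definable in $\Gamma$ if $s(v)<s(x)$.
\end{lem}
\begin{proof}
Note that $\phi$ does not imply $x=y$, since otherwise $u \leq_\phi v$ and $s$ would not respect $\phi$. If $\phi \wedge x=y$ implies $u=v$, let $\psi:=\phi$. Otherwise, the projection of $\phi \wedge x=y$ to $(u,v)$ is the relation $\leq$, and we let $\psi := \phi \wedge v \leq u$. In both cases $\psi$ is pp-definable, implies $x=y \rightarrow u=v$, and is satisfied by all solutions of $\phi$ with $v \leq u$.

Suppose that $\phi$ has a solution $e$ with $e(x)=e(y) \neq e(u)=e(v)$. Passing to the dual and exchanging $u$ and $v$ if necessary, we may assume that $e(x)<e(u)$. Apply Lemma~\ref{lem:generic} to $e+\delta s$ for a small $\delta>0$. Up to exchanging $x$ and $y$, we obtain a solution with $x<y<v<u$. So the projection of $\psi$ to $(x,y,v,u)$ is as in Lemma~\ref{lem:hard}(e), and $\Gamma$ is hard. This contradiction proves the first statement.

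Now let $s(u)>s(x)$, and let $S$ be the projection of $\psi$ to $(x,y,u)$. By the first statement, $S$ contains the constant triples and implies $x=y \rightarrow y=u$. By Lemma~\ref{lem:generic} applied to $s$, and up to exchanging $x$ and $y$, it contains $(0,1,2)$. Each binary projection of $S$ is therefore $\leq$, $\geq$, or $\Q^2$. If all of them were $\Q^2$, then $S$ would contain all injective triples by Lemma~\ref{lem:generic}, contrary to Lemma~\ref{lem:hard}(c). So $\leq$ is pp-definable, and $U(y,x,z)$ is equivalent to
\[ \exists w\, \big( x \leq y \wedge S(x,y,w) \wedge z \leq w \big). \]
The case $s(v)<s(x)$ is dual.
\end{proof}

\paragraph{The Structure of the Remaining Languages.}
The next proposition is the core of the classification. The idea is to take a tuple that satisfies all caps and strict clauses valid in a relation without belonging to it, and to pull its equal entries apart.

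\begin{prop}\label{prop:structure}
Let $\Gamma$ be a non-trivial Ord-Horn language that is not hard.
\begin{enumerate}
\item[(i)] If neither $U$ nor $\Ud$ is pp-definable in $\Gamma$, then $\Gamma$ is flat.
\item[(ii)] If $\Ud$ is not pp-definable in $\Gamma$, then $\Gamma$ is capped.
\end{enumerate}
\end{prop}
\begin{proof}
Let $R$ be a relation of $\Gamma$, viewed as a formula with distinct variables. Let $R^*$ be the conjunction of all strict clauses and all caps in these variables that are implied by $R$, where for (i) we only take caps of length one. Up to equivalence this conjunction is finite. We have to show that $R^*$ implies $R$.

Suppose not. Among the solutions of $R^*$ that do not satisfy $R$, choose $t$ with as many distinct values as possible. Let $\epsilon$ be the conjunction of the equalities that hold in $t$. A \emph{class} is a maximal set of variables on which $t$ is constant.

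Call a pair $(u,v)$ a \emph{violation} if $R \wedge \epsilon$ implies $u \leq v$ but $t(v)<t(u)$. A violation exists, because $t$ falsifies a clause of an Ord-Horn definition of $R$, and the negative clauses of this definition belong to $R^*$. For every violation, $R \wedge \epsilon \wedge u=v$ is satisfiable. Otherwise the strict clause $\epsilon \rightarrow u<v$ would belong to $R^*$, although it is false in $t$.

We define a digraph on each class. It has an arc from $y$ to $x_i$ whenever $(x_1,\dots,x_k) \lex y$ belongs to $R^*$ and $x_1,\dots,x_i$ all lie in the class of $y$. A subset of a class is \emph{closed} if no arc leaves it. A class is \emph{rigid} if it has no non-empty proper closed subset.

\medskip\noindent
\emph{Claim 1. Every solution of $R$ is constant on every rigid class.}

Fix a solution, and let $y$ have the least value within its class. If $(x_1,\dots,x_k) \lex y$ holds and $x_1,\dots,x_i$ lie in this class, then they all have the value of $y$. So the variables of least value form a closed set, which must be the whole class.

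\medskip\noindent
\emph{Claim 2. Let $D$ be a non-empty proper closed subset of a class. Let $t_D$ be obtained from $t$ by lowering the value on $D$ so slightly that all strict inequalities persist. Then $t_D$ satisfies $R$.}

By the choice of $t$, it suffices to verify $R^*$. If the premise of a strict clause holds in $t_D$, then it holds in $t$. So the head holds in $t$ and in $t_D$. Now consider a cap $(x_1,\dots,x_k) \lex y$, and let $x_1,\dots,x_i$ be the longest prefix inside the class of $y$. If $i<k$, then $x_{i+1}<y$ holds in $t$ and in $t_D$. If $y \in D$, then $x_1,\dots,x_i \in D$, so these variables still have the value of $y$. If $y \notin D$, then none of them exceeds $y$ in $t_D$. In both cases the cap holds.

\medskip
Some class is not rigid. Otherwise $R$ implies $\epsilon$ by Claim~1, and for a violation $(u,v)$ the inequality $u \leq v$ belongs to $R^*$, which is impossible.

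Let $Y$ be any non-rigid class and $(u,v)$ any violation. Choose a non-empty proper closed subset $D$ of $Y$, and $x \in D$ and $y \in Y \setminus D$. Let $\phi$ be the conjunction of $R$ and the equalities that hold in $t_D$. Then $\phi \wedge x=y$ is equivalent to $R \wedge \epsilon$. By Claim~2, $t_D$ satisfies $\phi$, and hence $t$ respects $\phi$. So Lemma~\ref{lem:one} applies with $s=t$. Since $t(v)<t(u)$, we have $t(u)>t(y)$ or $t(v)<t(y)$, and thus $U$ or $\Ud$ is pp-definable. This contradiction proves (i).

From now on we are in case (ii). As $\Ud$ is not pp-definable, the same application of Lemma~\ref{lem:one} shows that
\begin{equation}\label{eq:order}
t(y) \leq t(v)<t(u),
\end{equation}
that $U$ is pp-definable, and that $R \wedge \epsilon \wedge u=v$ implies $v=y$.

\medskip\noindent
\emph{Claim 3. The pair $(u,y)$ is a violation.}

Let $\phi' := R \wedge \epsilon$. By \eqref{eq:order} we only have to show that $u \leq_{\phi'} y$. Suppose not. Put $s(a)=1$ if $u \leq_{\phi'} a$, and $s(a)=0$ otherwise. Then $s$ respects $\phi'$, and $s(y)<s(u)=s(v)$. The formula $\phi' \wedge u=v$ is satisfiable and implies $v=y$. So we can apply Lemma~\ref{lem:one} to $\phi'$, with the equality $u=v$ and the implied inequality $v \leq y$. Since $s(y)<s(u)$, the relation $\Ud$ is pp-definable, a contradiction.

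\medskip
If $Y'$ is also a non-rigid class, then Claim~3 gives a violation $(u,y')$ with $y' \in Y'$. Applying \eqref{eq:order} to this violation yields $t(y) \leq t(y')$, and by symmetry $Y=Y'$. So $Y$ is the only non-rigid class. By Claims~1 and~3:
\begin{itemize}
\item[$(**)$] in every solution of $R$ that is constant on $Y$, the value of $u$ is at most the value on $Y$.
\end{itemize}
We distinguish two cases, according to the strongly connected components of $Y$ that are not entered by any arc. Call these the \emph{source components}.

First suppose that there is only one source component, and let $z$ lie in it. Then every element of $Y$ is reachable from $z$. We enumerate $Y$ as $z_1,\dots,z_m$ in such a way that $R$ implies $(z_1,\dots,z_m) \lex z$. Start with $z_1=z$. If $X=\{z_1,\dots,z_j\} \neq Y$, then some arc leaves $X$. Let $(x_1,\dots,x_k) \lex z'$ with $z' \in X$ be a cap that gives this arc, and let $x_i$ be its first entry outside $X$. Then $x_i \in Y$. In a solution of $R$ where all of $X$ equals $z$, this cap gives $x_i \leq z$. So we can put $z_{j+1}:=x_i$. When the enumeration is complete, $(**)$ shows that $R$ implies $(z_1,\dots,z_m,u) \lex z$. This cap belongs to $R^*$ and is false in $t$, a contradiction.

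Now suppose that there are two source components $A$ and $B$. In $R$, replace all variables of $A$ by $a$, all variables of $B$ by $b$, and all other variables of $Y$, if any, by $o$. Let $M$ be the projection of the result to $(o,a,b,u)$. By $(**)$, $M$ implies $o=a=b \rightarrow u \leq o$. The sets $Y \setminus A$ and $Y \setminus B$ are closed, so by Claim~2 and \eqref{eq:order} the relation $M$ contains $(0,1,0,2)$ and $(0,0,1,2)$. It contains $(0,0,0,0)$, because $(u,y)$ is a violation and hence $R \wedge \epsilon \wedge u=y$ is satisfiable. By Lemma~\ref{lem:hard}(d), $\Gamma$ is hard, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) An instance is unsatisfiable exactly if all equalities in the premise of one of its negative clauses follow from its unconditional equalities. This can be tested by undirected connectivity, which is in L~\cite{Reingold}. If no non-empty relation forces an equality, it suffices to check each constraint under an injective assignment, which is in AC$^0$. Otherwise, a projection of some relation is the equality relation. Together with Lemma~\ref{lem:N} this gives an AC$^0$ reduction from undirected non-connectivity, which is L-complete.

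(2) The problem is in NL by Proposition~\ref{prop:flat} and the closure of NL under complement. Since $\CSP(\Q;<)$ is NL-hard, it suffices to show that $<$ is pp-definable. Suppose it is not. Then $\leq$ is not pp-definable either, by Lemma~\ref{lem:N}. Consider a flat definition of a non-empty relation $R$ of $\Gamma$. For each conjunct $x \leq y$, the projection of $R$ to $(x,y)$ must be equality. For each conjunct $\epsilon \rightarrow u<v$, the formula $R \wedge \epsilon$ must be unsatisfiable. So $\Gamma$ is negative, a contradiction.

(3) By Corollary~\ref{cor:capped}, $\CSP(\Gamma)$ is in AC$^2$ and $\Gamma$ is not hard. By Proposition~\ref{prop:structure}(i), $U$ is pp-definable in $\Gamma$ or in its dual. Proposition~\ref{prop:capped} gives the reductions in both directions.

(4) Suppose that $\Gamma$ is not hard. Both structures in Theorem~\ref{thm:known} are hard, so $\Gamma$ is Ord-Horn. By Lemma~\ref{lem:hard}(b), one of $U$ and $\Ud$ is not pp-definable. By Proposition~\ref{prop:structure}(ii), $\Gamma$ or its dual is capped, so one of the first three cases applies. Hence $\Gamma$ is hard in case (4), and the rest follows from Theorem~\ref{thm:known}.

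Linear Datalog solves the problem in cases (1) and (2) by Proposition~\ref{prop:flat}. It fails in case (3) by Proposition~\ref{prop:notlinear}, and in case (4) because $\Gamma$ is hard.
\end{proof}

\paragraph{Application to Phylogeny Problems.}
For leaves $a,b$ of a rooted binary tree, let $\lambda(a,b)$ be the depth of their youngest common ancestor. Then $\lambda(a,c) \geq \min(\lambda(a,b),\lambda(b,c))$. The \emph{rooted triple} $ab|c$ holds if $\lambda(a,b)>\lambda(a,c)$. The \emph{quartet} $ab{:}cd$ holds if the path from $a$ to $b$ is disjoint from the path from $c$ to $d$. A \emph{phylogeny language} has finitely many relations, each a Boolean combination of rooted triples and equalities. Its domain is the homogeneous structure into which the leaf sets of all finite rooted binary trees embed; see~\cite{BJP}.

\begin{prob}[Rooted-Triple-Consistency]
\cproblem{A conjunction of rooted triples.}{Can the variables be mapped to the leaves of a rooted binary tree so that all triples hold?}
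\end{prob}

\begin{prop}\label{prop:triples}
The language of rooted triples and the language of quartets are hard. In particular, Rooted-Triple-Consistency is P-complete.
\end{prop}
\begin{proof}
Take an instance of $\CSP(\Q;R_{\min})$ as in Lemma~\ref{lem:min}, and a new variable $o$. Replace each constraint $R_{\min}(x,y,z)$ by
\[ om|y \;\wedge\; mx|z, \]
where $m$ is a new variable for this constraint.

Suppose that the triples have a solution, and let $\mu=\min(\lambda(o,y),\lambda(o,z))$. Then $\lambda(o,m)>\mu$ and $\lambda(m,x)>\lambda(m,z) \geq \mu$. Hence $\lambda(o,x)>\mu$. So $v \mapsto \lambda(o,v)$ solves the original instance.

Conversely, suppose that the original instance has a solution. As all its inequalities are strict, we may take the solution to be injective. Attach the original variables as leaves to a path from the root to $o$, in increasing order. Consider a constraint $R_{\min}(x,y,z)$. If $z<x$, attach $m$ to the path below all original variables. Otherwise $y<x$, and we attach $m$ to the edge at the leaf $x$, so that $mx|z$ holds because $z$ is a different variable than $x$. In both cases the two triples hold. Thus rooted triples are hard, and membership in P is shown in~\cite{ASSU}.

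For quartets we use the standard outgroup reduction, which replaces each triple $ab|c$ by $ab{:}co'$ for one new variable $o'$. A solution of the triples extends to the quartets by attaching $o'$ above the root. A solution of the quartets gives one of the triples by moving the root onto the edge at the leaf $o'$.
\end{proof}

\begin{thm}[\cite{BJPreducts,BJP}]\label{thm:bjp}
Let $\Gamma$ be a phylogeny language. Then $\CSP(\Gamma)$ is in P or NP-complete. Moreover, $\Gamma$ has a constant endomorphism, or is homomorphically equivalent to a language definable from equality over a countably infinite set, or pp-defines the rooted triple relation or the quartet relation.
\end{thm}

\begin{cor}
The CSP of every phylogeny language is in AC$^0$, L-complete, P-complete, or NP-complete.
\end{cor}
\begin{proof}
We go through the cases of Theorem~\ref{thm:bjp}. With a constant endomorphism the problem is in AC$^0$. A language definable from equality can be viewed as a temporal language in which $<$ is not pp-definable. We have seen that $<$ is pp-definable in cases (2) and (3) of Theorem~\ref{thm:main}, so such a language is trivial or falls under case (1) or (4). In the remaining cases $\Gamma$ is hard by Proposition~\ref{prop:triples}.
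\end{proof}

\section{Concluding Remarks}

We have shown that, unless NC equals P, a temporal CSP is in NC exactly if its language is trivial, capped, or dual to a capped language. For monotone circuits the same border holds without any assumption: unsatisfiability has polylogarithmic depth for these languages, and needs depth $n^{\Omega(1)}$ for all others. Linear Datalog solves exactly the trivial and the flat languages. These conditions are decidable, since one only has to compare each relation with the conjunction of the finitely many non-equivalent formulas of the relevant shape that it implies.

The exact complexity of Locked-Reachability remains open. It is NL-hard and in AC$^2$, and by Theorem~\ref{thm:main} any improvement of either bound applies at once to all temporal CSPs of case (3). If it is in NL, then cases (2) and (3) have the same complexity, and $\CSP(\Q;U,<)$ is a problem in NL that linear Datalog cannot solve.

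\end{document}
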